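\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\vt}{\vartheta}
\newcommand{\pp}{\mathsf p}
\newcommand{\me}{\mathsf e}
\newcommand{\tA}{\tilde A}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{From wrinkles to arbitrary motions:\\ non-convergence of a penalized fourth order equation with smooth data}
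\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{(English)} We study the limit $\delta\to0$ in $\partial_tz+\delta z''''=(F'(z'))'$, with periodic slope and a fixed smooth initial datum. For the double-well potential this is the penalized filament equation of Mili\v si\'c and Souplet, and $z'$ solves the Cahn--Hilliard equation. For the Perona--Malik potential it is the regularization whose convergence was conjectured by De Giorgi. For both potentials we prove that there is no limit for a Baire generic datum in an open set of $C^\infty$ data. In fact, for one and the same datum, every sufficiently slow smooth motion that preserves the mean is a limit along a subsequence. The proof constructs exact solutions which follow an unstable pattern of wrinkles and lose these wrinkles one by one, at prescribed places and times.

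\medskip
\noindent\textbf{(Fran\c cais)} Nous \'etudions la limite $\delta\to0$ dans $\partial_tz+\delta z''''=(F'(z'))'$, \`a pente p\'eriodique et pour une donn\'ee initiale r\'eguli\`ere fix\'ee. Pour le double puits comme pour le potentiel de Perona--Malik, cette limite n'existe pas pour une donn\'ee g\'en\'erique, au sens de Baire, d'un ouvert de $C^\infty$. Tout mouvement r\'egulier assez lent qui conserve la moyenne est alors limite d'une sous-suite.
\end{abstract}

\section{Introduction}

This article concerns the gradient flow of $\int(\frac\delta2|z''|^2+F(z'))\,ds$ for a nonconvex potential $F$. We ask whether the solution issued from a fixed smooth datum has a limit as $\delta\to0$. The question has two origins.

The first is cell motility. In the lamellipodium model of Oelz and Schmeiser \cite{OS}, actin filaments are inextensible. Mili\v si\'c and Souplet \cite{MS} replace the constraint $|z'|=1$ by the penalty $\delta^{-1}(z'^2-1)^2$ and prove, for $\delta=1$, that transient elastic linkages turn into friction. When the friction coefficient is one and $\delta$ is restored, their limiting equation is
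\begin{equation}\label{eq:MS}
\partial_t\tilde z+\tilde z''''=\delta^{-1}(F'(\tilde z'))',\qquad F(p)=(p^2-1)^2 .
\end{equation}
They leave the limit $\delta\to0$ open. A different penalization is treated in \cite{Oe}.

The second is the forward-backward equation $\partial_tz=(F'(z'))'$, which may have infinitely many weak solutions \cite{Ho}. For the Perona--Malik potential $F(p)=\log(1+p^2)$, De Giorgi \cite{DG} proposed the fourth order regularization and conjectured that its solutions converge. Bellettini, Fusco and Guglielmi \cite{BFG} investigated the problem numerically, also for the double well. They observed that wrinkles form quickly where $F''(z')<0$, and they proposed a candidate for the limit. For the double well, Slemrod \cite{Sl} obtained measure-valued limits along subsequences. Bellettini, Bertini, Mariani and Novaga \cite{BBMN} proved convergence to the flow of the convexified energy for energetically well-prepared data. This hypothesis excludes a fixed datum with $F''(z')<0$ somewhere. For the static Perona--Malik problem see \cite{GP}. The conjecture is also the subject of the very recent preprint \cite{CFP}. We have seen only an extract of it and cannot compare results in detail; nothing below relies on it.

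We show that, for both potentials, the limit need not exist even for $C^\infty$ data, and that the set of subsequential limits can be infinite dimensional.

\subsection{The model}
For $m\in\R$ let $X_m=\{\phi\in C^\infty(\R):\phi(s+1)=\phi(s)+m\}$, with the $C^\infty$ topology. We denote by $z_\delta[\phi]$ the solution of
\begin{equation}\label{eq:main}
\partial_tz+\delta z''''=(F'(z'))',\qquad z(\cdot,t)\in X_m,\qquad z(\cdot,0)=\phi .
\end{equation}
Then $z'$ solves the Cahn--Hilliard equation on $\T=\R/\Z$, as in \cite{BBMN}, and $\tilde z(s,t)=z(s,t/\delta)$ solves \eqref{eq:MS}. For smooth $F$ bounded from below, the energy controls $\|z'\|_\infty$. Hence the solution is global, smooth and unique, and it depends continuously on $\phi$ for fixed $\delta$. The quantity $\int_0^1z\,ds$ is conserved.

\subsection{Assumptions and notation}
We assume that $F\in C^\infty(\R)$ is bounded from below and is real analytic near a point $p_*$ such that
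\begin{equation}\label{eq:hyp}
F''(p_*)<0,\qquad F'''(p_*)=0,\qquad F''''(p_*)>0 .
\end{equation}
This holds for the double well with $p_*=0$, and for the Perona--Malik potential with $p_*=\sqrt3$.

Let $h>0$ be a small constant, independent of $\delta$. Put $f_2=|F''(p_*)|$ and
\[
a^2=\frac{4hf_2}{F''''(p_*)},\quad T_*=\frac h{2f_2},\quad L=h\sqrt{f_2/\delta},\qquad
z(s,t)=p_*s+\frac{ah}L\,u\Big(Ls,\frac{L^2t}{T_*}\Big).
\]
Calling $(x,t)$ the arguments of $u$, equation \eqref{eq:main} becomes
\begin{equation}\label{eq:u}
\cE(u):=u_t-\Lambda u-DN(Du)=0,\qquad D=h\partial_x,\quad \Lambda=-\frac{D^2+D^4}{2h},
\end{equation}
where
\[
N(v)=\frac{F'(p_*+av)-F'(p_*)+f_2av}{2hf_2a}=\frac{v^3}3+h^{1/2}v^4\tilde N(h^{1/2}v)
\]
and $\tilde N$ is analytic near $0$. The function $Du$ lives on $\T_L=\R/L\Z$, and $\delta\to0$ means $L\to\infty$. The symbol of $\Lambda$ is $\lambda(h\xi)$, with $\lambda(k)=k^2(1-k^2)/(2h)$. We call $s=x/L$ and $\tau=t/L^2$ the macroscopic variables.

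The proof uses constants $\eta,\ 1/S,\ h,\ \eta_1,\ \eta_2$. \emph{They are fixed in this order, each one small in terms of $F$ and of the preceding ones, and $L$ is taken large last.} Constants $C,c>0$ depend only on $F$. The constant $C_S$ may also depend on $S$, and $C_h$ on $S$ and $h$. We fix a smooth nondecreasing function $\zeta$ with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$. The mean over an angle $\vt\in\R/2\pi\Z$ is $\langle\cdot\rangle$. We write $O(L^{-\infty})$ for a quantity that is $O(L^{-n})$ for every $n$.

\subsection{Steady states and limiting problem}
Wrinkles are described by steady states of \eqref{eq:u} with mean slope $M$ and wave number $h^{-1}-1+\kappa$.

\begin{prop}\label{prop:W}
Let $k=1+h(\kappa-1)$. For $(M,\kappa)$ in a complex neighbourhood of $0$ independent of $h$, there is an odd $2\pi$-periodic function $W(M,\kappa;\vt)$, analytic in $(M,\kappa)$ with values in $H^{10}$ and real for real arguments, such that
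\begin{equation}\label{eq:W}
\frac1{2h}(k^2\partial_\vt^2+k^4\partial_\vt^4)W=k\,\partial_\vt N(M+kW_\vt).
\end{equation}
One has $W=2(1-\kappa-M^2)^{1/2}\sin\vt+O(h^{1/2})$, and the harmonics of order at least two are $O(h)$.
\end{prop}

When $V=(M,\kappa)$ varies on the macroscopic scale, it obeys
\begin{equation}\label{eq:mod}
M_\tau=h\,\mu(V)_{ss},\qquad \kappa_\tau=\big(\Omega_1(V)M_s+\Omega_2(V)\kappa_s\big)_s-\nu^* .
\end{equation}
The analytic functions $\mu,\Omega_1,\Omega_2$ are defined in Section~\ref{sec:steady}. The system is backward parabolic, and $\nu^*$ is proportional to the rate at which wrinkles disappear. Borrowing a term from convex integration \cite{DS}, we call $V\in C^\infty(\T\times[0,1])^2$ a \emph{subsolution} if it satisfies \eqref{eq:mod} with some $\nu^*\ge0$.

\subsection{Main results}
In the following statements, $\delta_n\to0$ and $T_n\to\infty$ are arbitrary positive sequences.

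\begin{thm}\label{thm:1}
Assume \eqref{eq:hyp}. There are $m_0,T_*>0$ and, for each $m$ with $0<|m-p_*|<m_0$, a number $\eta_0>0$, all independent of the two sequences, with the following property. The open set
\[
\mathcal U=\{\phi\in X_m:\ \|\phi'-m\|_{C^3}<\eta_0\}
\]
has a dense $G_\delta$ subset, every element $\phi$ of which satisfies:

(i) Let $y\in C^\infty(\T\times[0,T_*])$ be any function with $y(\cdot,0)=0$, $\int_\T y\,ds=0$ and $\|y\|_{C^4}\le\eta_0$. Then a subsequence of $z_{\delta_n}[\phi]$ converges to $\phi+y$, uniformly on $\R\times[0,T_*]$.

(ii) Every $\phi_*\in\mathcal U$ with $\int_0^1\phi_*=\int_0^1\phi$ is the uniform limit of a subsequence of $z_{\delta_n}[\phi](\cdot,T_n)$.

In particular, for no $t\in(0,T_*]$ does $z_{\delta_n}[\phi](\cdot,t)$ converge in the sense of distributions.
\end{thm}

\begin{thm}\label{thm:2}
Let $F(p)=(p^2-1)^2$. There is a nonempty open set of periodic data $\phi\in X_0$ and a dense $G_\delta$ subset of it on which, for every $t\in(0,T_*]$, the sequence $z_{\delta_n}[\phi](\cdot,t)$ has no limit in the sense of distributions.
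\end{thm}

Both follow from the fact that every small subsolution is attained from data that converge in $C^\infty$.

\begin{thm}\label{thm:3}
Assume \eqref{eq:hyp}. Let $V=(M,\kappa)$ be a subsolution with $\|V\|_{C^2}\le\eta_2$. Let $\bar z(\cdot,\tau)\in X_m$ satisfy $\bar z_s=p_*+aM$, with $\int_0^1\bar z\,ds$ independent of $\tau$.

(i) There are $\phi_n\to\bar z(\cdot,0)$ in $X_m$ such that $z_{\delta_n}[\phi_n](s,T_*\tau)\to\bar z(s,\tau)$ uniformly on $\R\times[0,1]$.

(ii) Suppose that $V(\cdot,1)$ is constant. Let $\phi_*\in X_m$ satisfy $\|\phi_*'-p_*\|_{C^1}\le a\eta_2$ and $\int_0^1\phi_*=\int_0^1\bar z$. Then there are $\phi_n\to\bar z(\cdot,0)$ in $X_m$ such that $z_{\delta_n}[\phi_n](\cdot,T_n)\to\phi_*$ uniformly.
\end{thm}

\begin{rem}\rm
(i) Take $T_n=t/\delta_n$ in Theorem~\ref{thm:1}(ii). Then, for any given $t>0$, the solution of \eqref{eq:MS} at time $t$ has no limit for a generic compressed filament in $\mathcal U$. So the failure is not confined to an initial layer of \eqref{eq:MS}.

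(ii) The results concern periodic slopes close to $p_*$. We do not treat the natural boundary conditions of \cite{MS}. For the Perona--Malik potential the mean slope is close to $\sqrt3$. Thus convergence is disproved for smooth data with periodic slope, but we do not decide it, for this potential, when $z$ itself is periodic or satisfies Neumann conditions.

(iii) Genericity is meant in the sense of Baire. The solutions we construct are extremely unstable. The theorems are therefore compatible with the experiments of \cite{BFG}, and with convergence for almost every datum in some probabilistic sense.
\end{rem}

\subsection{Organisation and main ideas of the proofs}
The stress $\mu$ depends on the wave number of the wrinkles. By removing wrinkles at a suitable rate one can therefore drive $M$ along any slow path. The task is to realize this by exact solutions of \eqref{eq:u}, over a time $L^2$, with a number of removals of order $L$.

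Section~\ref{sec:steady} treats the steady states. Section~\ref{sec:outer} sets up a linear theory for modulated waves, in which unstable modes are solved backward in time and stable modes forward. Its norms are uniform in the number of removals. Near one removal, $u\approx2\im(Ae^{i\theta})$, where $A$ solves a Cauchy--Riemann type equation and has a single zero. This \emph{phase slip} is built in Section~\ref{sec:slip} and inserted into the wave in Section~\ref{sec:patch}. In Section~\ref{sec:onset} we connect the wave, backward in time, to a profile whose wrinkles have size $O(L^{-\infty})$. This is what gives convergence of the data in $C^\infty$. Section~\ref{sec:glue} joins the pieces by a Schauder fixed point and identifies the limit. Section~\ref{sec:baire} contains the category argument.

Several tools have known origins. Modulated waves and phase diffusion are classical in pattern formation \cite{PN,DSSS}, where spatial dislocations are also studied \cite{HS}. We use an inner--outer gluing scheme in the spirit of \cite{DKW}, time dependent Gevrey weights as in \cite{FT}, and a convexity estimate of Agmon--Nirenberg type \cite{AN}. The linearization at the slip is a Dirac operator of the kind considered in \cite{JR}. For Baire's theorem as a source of pathologies in evolution equations, see \cite{GG,ST}.

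\section{Steady states}\label{sec:steady}

\begin{proof}[Proof of Proposition~\ref{prop:W}]
Write $W=2B\sin\vt+hW^\perp$, where $W^\perp$ is odd and orthogonal to $\sin\vt$. Since $(k^2-1)/h=(\kappa-1)(k+1)$, equation \eqref{eq:W} is analytic in $(B,W^\perp,M,\kappa,h^{1/2})$. At $h=0$ it reads
\[
B(B^2+M^2+\kappa-1)=0,\qquad \tfrac12(\partial_\vt^2+\partial_\vt^4)W^\perp=\tfrac13\big(\partial_\vt(M+2B\cos\vt)^3\big)^\perp .
\]
This system is triangular and nondegenerate at $B=1$, $M=\kappa=0$. The implicit function theorem applies.
\end{proof}

Given real functions $\kappa,\omega$ of $(x,t)$, we define, for functions $U(x,t,\vt)$,
\[
D_\kappa=D+(1+h(\kappa-1))\partial_\vt,\qquad
\cF(U)=U_t+\omega U_\vt+\frac{D_\kappa^2+D_\kappa^4}{2h}U-D_\kappa N(D_\kappa U).
\]
With $U|_\theta(x,t)=U(x,t,\theta(x,t))$, the chain rule gives
\begin{equation}\label{eq:chain}
\cE(U|_\theta)=\cF(U)|_\theta\qquad\text{if }\ \theta_x=h^{-1}-1+\kappa,\quad\theta_t=\omega .
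\end{equation}
Let $M=Du_0$ for some $u_0(x,t)$, and expand $\cF(u_0+W(M,\kappa))$. By \eqref{eq:W}, every term contains $\omega$, $\partial_tu_0$ or a derivative of $V$. The terms that are linear in $V_x$, with coefficients depending only on $(V,\vt)$, add up to
\[
\mathcal B_1M_x+\mathcal B_2\kappa_x=\tfrac12M_x+(\partial_\vt+2\partial_\vt^3)\partial_xW+O(h)V_x .
\]
We set
\[
\mu=-\tfrac12M+h\langle N(M+kW_\vt)\rangle,\qquad \Omega_i=-\langle\mathcal B_iW_\vt\rangle/\langle W_\vt^2\rangle .
\]
By Proposition~\ref{prop:W}, with errors that may be differentiated,
\begin{equation}\label{eq:coef}
\mu=-\frac M2+h\Big(\frac{M^3}3+2M(1-\kappa-M^2)\Big)+O(h^{3/2}),\qquad
(\Omega_1,\Omega_2)=-\frac{(M,\frac12)}{1-\kappa-M^2}+O(h^{1/2}).
\end{equation}
For $|V|\le C\eta$, the matrix $\mathsf D(V)$ with rows $(\mu_M,\mu_\kappa)$ and $(\Omega_1,\Omega_2)$ therefore satisfies
\begin{equation}\label{eq:parab}
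\mathsf D(V)y\cdot y\le-\tfrac14|y|^2,\qquad y\in\R^2 .
\end{equation}
If $N$ is odd, uniqueness gives $W(-M,\kappa;\vt)=-W(M,\kappa;\vt+\pi)$, so that $\mu$ is odd in $M$.

\section{Modulated waves}\label{sec:outer}

\subsection{Data and norms}
Let $\ell_0=(\log L)^2$, $\ell=L^{1/50}$, $T\ge L^2$ and $J=(-\ell_0-2,T)$. We write
\[
\Phi=\sum_n\Phi_ne^{in\vt}=\sum_{n,\xi}\hat\Phi_n(\xi)e^{i\xi x+in\vt},\qquad \xi\in\tfrac{2\pi}L\Z .
\]
Let $P$ and $\Pi$ be the projections on $|\xi|\le1$ and on $|\xi|\le2/(3h)$. The following data are given.

\begin{itemize}
\item At most $C\eta_2L$ points $(x_j,t_j)$, $j\ge1$, with $\tau_0L^2\le t_j\le L^2-L$ and $t_{j+1}-t_j\ge L$. Here $\tau_0\in(0,1)$ is fixed before $L$.
\item A real function $\Xi$ with $\Xi(x+L)=\Xi(x)+2\pi$, to be chosen in Section~\ref{sec:patch}, such that $\gamma=\Xi'$ satisfies
\begin{equation}\label{eq:gamma}
\gamma=P\gamma,\qquad\|\gamma\|_{L^2}\le\eta^2,\qquad|\hat\gamma|\le C_S/L .
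\end{equation}
We set $\nu(x,t)=\sum_j\zeta'(t-t_j)\gamma(x-x_j)$.
\item A function $V^1$ on $\T$ with $\|V^1\|_{C^1}\le C\eta_2$. We put $(M_T,\kappa_T)=P[V^1(\cdot/L)]$, and then add to $\kappa_T$ a constant $O(1/L)$ so that $\int_{\T_L}(h^{-1}-1+\kappa_T)\in2\pi\Z$.
\end{itemize}

Let $d(t)$ be the minimum of $L^2$ and of the distance from $t$ to $\{T,t_1,t_2,\dots\}$. Define
\[
w(t,\xi)=\exp\Big\{\big(\sqrt{hd(t)}\,\min(|\xi|,1)\big)^{1/100}\Big\},\qquad
\|\Phi\|^2=L\sum_{n,\xi}w^2|\hat\Phi_n|^2,\qquad\|\Phi\|_*=\sum_{n,\xi}w|\hat\Phi_n| .
\]
These norms depend on $t$. Unweighted norms always carry the name of the space. Since $w$ is submultiplicative in $\xi$, the norm $\|\cdot\|_*$ is an algebra norm and $\|\Phi\Psi\|\le\|\Phi\|_*\|\Psi\|$.

Let $\varrho(t)=e^{3t/2}$ for $t\le0$ and $\varrho(t)=(1+t)^{-1/3}$ for $t\ge0$. For $t\in\R$ put
\[
[\Phi](t)^2=\int_J\varrho(t'-t)^2\|\Phi(t')\|^2dt',\qquad
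\pp(t)=\max_j\varrho(t_j-t),\qquad\me(t)=\eta\,\pp(t)+\eta_1L^{-1/6},
\]
with $\pp=0$ if there are no points. For a function of $t$ alone, $[\,\cdot\,]$ is defined with the absolute value. The spacing and the number of the $t_j$ give
\begin{equation}\label{eq:sum}
\sum_j\varrho(t_j-t)^2\le C\pp(t)^2+C\eta_2^{1/3}L^{-1/3}.
\end{equation}
Let $\mathcal G$ be the set of real functions $G=\Pi G$ of $(x,t,\vt)$, $t\in J$, with $[G]\le\me$ on $\R$. It is convex and weakly compact in $L^2$.

\subsection{The linear problem and the remainder}
We look for
\[
U=u_0+W(M,\kappa;\vt)+Z,\qquad M=Du_0,
\]
where $M,\kappa,\omega$ are real with frequencies $|\xi|\le1$, and $Z=\Pi Z$ is real. With $\beta=iZ_1$ we require $PZ_0=0$ and $P\im\beta=0$. Put $b=\beta-\kappa/2$. Let $\Lambda_n$ have symbol $\lambda(n+h\xi)$, except that $\Lambda_1$ has symbol $-\xi$ on $|\xi|\le1$. The linear part of the equation $\cF(U)=G$ is
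\begin{align}
(\partial_t-\Lambda)(u_0+Z_0)&=G_0,\label{eq:L0}\\
b_t-\Lambda_1b+b+\bar b+\kappa+i\omega&=iG_1,\label{eq:L1}\\
(\partial_t-\Lambda_n)Z_n-in\big(4\cos^2\vt\,(DZ_0+2\re(\beta e^{i\vt}))\big)_n&=G_n,\qquad|n|\ge2 .\label{eq:Ln}
\end{align}
We complete it with the balance law for the wave number,
\begin{equation}\label{eq:curl}
\kappa_t=\omega_x-\nu .
\end{equation}
Let $\mathsf m$ be the multiplier equal to $h\xi^2$, $1+|\xi|$ and $n^4/h$ for $n=0$, $|n|=1$ and $|n|\ge2$ respectively. Set
\[
\cD(t)=\|M_x\|+\|\kappa_x\|+\|\partial_tu_0\|+\|\kappa_t\|+\|\omega\|+\|Z_t\|+\|\mathsf mZ\| .
\]

\begin{prop}\label{prop:lin}
For $G\in\mathcal G$, system \eqref{eq:L0}--\eqref{eq:curl} has a solution which is an affine continuous function of $G$ and satisfies
\begin{gather}
[\cD]\le C\me,\qquad\|\mathsf m^{1/2}Z(t)\|\le C\eta,\label{eq:est1}\\
\|\kappa(t)\|_*\le C(\eta\,\pp(t)^{3/4}+\eta_1),\qquad\|M(t)\|_*\le C(h^{1/4}\pp(t)^{3/4}+\eta_1).\label{eq:est2}
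\end{gather}
Moreover $M(T)=M_T$ and $|\hat\kappa(\xi,T)-\hat\kappa_T(\xi)|\le C\xi^2$.
\end{prop}

\begin{lem}\label{lem:N}
For this solution, $\cN:=\cF(U)-G$ satisfies $\|\cN\|+\|D\cN\|\le C\eta\,\cD$ for a.e.\ $t$.
\end{lem}

\begin{lem}\label{lem:lift}
Let $\theta\in C^2(\R)$, with $e^{i\theta}$ $L$-periodic and $|h\theta_x-1|\le2h$. Then
\[
\|\Phi|_\theta\|_{L^2}\le C(\|\Phi\|_{L^2}+\|D\Phi\|_{L^2}).
\]
There is a real linear map $\cJ=\Pi\cJ$ with $(\cJ g)|_\theta=g$ and $\|\cJ g\|_{L^2}\le C\|g\|_{L^2}$ for all $g\in L^2(\T_L)$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
\textbf{Step 1.} \emph{Scalar equations.} Let $\sigma(\xi)$ satisfy either $\sigma\ge ch\min(\xi^2,1)$ or $\sigma\le-7/4$. We solve $\hat y_t=\sigma\hat y+\hat g$ with $y(T)=0$ in the first case and $y(\inf J)=0$ in the second. Since
\[
|\log w(t,\xi)-\log w(t',\xi)|\le\big(h\min(\xi^2,1)|t-t'|\big)^{1/200},
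\]
the kernel of $w\hat g\mapsto w\hat y$ is bounded by $Ce^{-0.9|\sigma||t-t'|}$. We also have
\begin{equation}\label{eq:A1}
\int_0^\infty\sigma e^{-\sigma R}\varrho(t-R)^2dR\le C\varrho(t)^2\quad(\sigma>0),\qquad\varrho(t+R)\le e^{3R/2}\varrho(t)\quad(R\ge0).
\end{equation}
The first inequality holds because the means of $\varrho^2$ over $(t-R,t)$ are at most $C\varrho(t)^2$. Jensen's inequality in the first case and Young's inequality in the second give
\begin{equation}\label{eq:scalar}
[\sigma y]+[y_t]\le C[g].
\end{equation}
In the second case we also have $\|y(t)\|\le C[g](t)$.

\textbf{Step 2.} \emph{Consequences of $[g]\le\me$.} For $R\ge1$,
\begin{equation}\label{eq:morrey}
\Big(\int_t^{t+R}\|g\|^2\Big)^{1/2}\le C\eta\min\big(1,R^{1/3}\pp(t)\big)+C\eta_1R^{1/3}L^{-1/6}.
\end{equation}
Indeed, the left side is at most $CR^{1/3}\me(t')$ for every $t'\in[t-R,t]$. We choose either $t'=t$, or a point at distance at least $\min(R,L)/4$ from all the $t_j$. Summing over dyadic $R$, we get for $\upsilon\in\{1,h\}$
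\begin{equation}\label{eq:kernel}
\int_0^\infty(1+R)^{-3/4}e^{-c\upsilon R/L^2}\|g(t+R)\|\,dR\le C\big(\eta\,\pp(t)^{3/4}+\upsilon^{-1/12}\eta_1\big).
\end{equation}
This kernel arises from the Cauchy--Schwarz inequality, since
\begin{equation}\label{eq:heat}
\Big(L^{-1}\sum_{|\xi|\le1}\xi^2e^{-\xi^2R}\Big)^{1/2}\le C(1+R)^{-3/4}e^{-cR/L^2}.
\end{equation}

\textbf{Step 3.} \emph{The mean and the high frequencies.} In \eqref{eq:L0} the rate $\lambda(h\xi)$ is comparable to $h\xi^2$. We use Step 1 and add the homogeneous solution with $M(T)=M_T$. The latter contributes at most $C\eta_2$ to $\|M\|_*$ and $C_h\eta_2L^{-1/6}$ to $[\cD]$. The bound on $\|M\|_*$ follows from \eqref{eq:kernel} and \eqref{eq:heat}, because $h(1+hR)^{-3/4}\le h^{1/4}(1+R)^{-3/4}$.

For $|\xi|>1$, equation \eqref{eq:L1} is a system for $(\hat\beta(\xi),\overline{\hat\beta(-\xi)})$ with the symmetric matrix
\[
\begin{pmatrix}\lambda(1+h\xi)-1&-1\\-1&\lambda(1-h\xi)-1\end{pmatrix},\qquad\lambda(1+h\xi)=-\xi(1+h\xi)^2(1+h\xi/2).
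\]
One eigenvalue is at least $c|\xi|$ and the other is at most $-\max(7/4,c|\xi|)$. For large $|\xi|$ this holds because the diagonal dominates. For bounded $|\xi|$ the eigenvalues are $-1\pm\sqrt{1+\xi^2}+O(h)$. So Step 1 applies. It also applies to \eqref{eq:Ln} once $Z_0$ and $\beta$ are known, since $\lambda(n+h\xi)\le-cn^4/h$.

\textbf{Step 4.} \emph{The low frequencies of the first harmonic.} For $|\xi|\le1$ the function $b$ is real. With $H=iPG_1$, equations \eqref{eq:L1} and \eqref{eq:curl} read
\[
b_t+2b+\kappa=\re H,\qquad\omega=b_x+\im H,\qquad\kappa_t=b_{xx}+\im H_x-\nu .
\]
Let $\sigma_\pm$ be the multipliers $-1\pm\sqrt{1+\xi^2}$, and let $y_\pm=\kappa-\sigma_\pm b$. Then
\[
(\partial_t-\sigma_\pm)y_\pm=\im H_x-\sigma_\pm\re H-\nu,
\]
\[
b=\frac{y_--y_+}{\sigma_+-\sigma_-},\qquad\kappa=y_++\sigma_+b,\qquad2P\beta=y_--\sigma_+b .
\]
We impose $y_+(T)=\kappa_T$ and $y_-(\inf J)=0$. By \eqref{eq:gamma} and \eqref{eq:sum}, $[\nu]\le C\me$, so Step 1 takes care of $y_-$. It remains to show that
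\begin{equation}\label{eq:yplus}
[\partial_xy_+]\le C\me,\qquad\|y_+\|_*\le C(\eta\,\pp^{3/4}+\eta_1).
\end{equation}
Since $\sigma_+$ is comparable to $\xi^2$, the contributions of $H$ and $\kappa_T$ are estimated as those of $G_0$ and $M_T$ to $M$.

The contribution $y^j$ of the $j$th term of $\nu$ vanishes for $t>t_j+1$, and $w|\hat y^j|\le C|\hat\gamma|e^{-c\xi^2(t_j-t)_+}$. By \eqref{eq:A1} and the Cauchy--Schwarz inequality,
\[
[\partial_xy^j](t)\le C\eta^2\varrho(t_j-t),\qquad\|y^j(t)\|_*\le C\eta^2\varrho(t_j-t)^{3/4}.
\]
We use these bounds on the disjoint intervals $t_j-L/2<t<t_j+1$, together with \eqref{eq:sum}. For $t_j-t\ge L/2$ we use instead $|\hat\gamma|\le C_S/L$, which gives $\|\partial_xy^j\|\le C_S(t_j-t)^{-3/4}$ and $\|y^j\|_*\le C_S(t_j-t)^{-1/2}$. The sums over these $j$ are at most $C_S\eta_2^{1/4}L^{-1/2}$ and $C_S\eta_2^{1/2}$, and they vanish for $t>L^2$. This proves \eqref{eq:yplus}.

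We have now obtained \eqref{eq:est2} and $[\cD]\le C\me$. Finally, $\mathsf m\ge h$ on the spectrum of $Z$. Hence $\|\mathsf m^{1/2}Z(t)\|^2\le C\int(\|\mathsf mZ\|^2+\|Z_t\|^2)$, where the integral is over an interval of length $1/h$ containing $t$. This is at most $C\eta^2$ by \eqref{eq:morrey}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:N}]
Write $\simeq$ for equality up to $C\eta\cD$ in the norm $\|\cdot\|$. By \eqref{eq:est2} and analyticity, we have $W=2\sin\vt$, $W_\kappa=-\sin\vt$ and $W_M=0$ up to $O(\eta)$ in $\|\cdot\|_*$, also after differentiation in $\vt$. Using \eqref{eq:W},
\[
\cF(u_0+W)\simeq(\partial_t-\Lambda)u_0-\kappa_t\sin\vt+(2\omega+\kappa_x)\cos\vt .
\]
Next, $\|\omega Z_\vt\|\le C\|\omega\|\|\mathsf m^{1/2}Z\|$. With $D_1=D+\partial_\vt$,
\[
\frac{D_\kappa^2+D_\kappa^4}{2h}Z-\frac{D_1^2+D_1^4}{2h}Z\simeq(\kappa-1)\partial_\vt(D_1+2D_1^3)Z\simeq-2\im(\beta e^{i\vt}).
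\]
Indeed, the middle expression vanishes on $Z_0$, and it is $O(h\|\mathsf mZ\|)$ on the harmonics $|n|\ge2$.

Let $v=D_\kappa(u_0+W)=2\cos\vt+O(\eta)$. The part of $D_\kappa(N(v+D_\kappa Z)-N(v))$ that is linear in $Z$ is
\[
\simeq\partial_\vt\big(4\cos^2\vt\,(DZ_0+2\re(\beta e^{i\vt}))\big).
\]
By the definition of $\mathsf m$, the weighted norms of $D_\kappa Z$ in $H^{1/2}_xH^1_\vt$ and of $D_\kappa^2Z$ in $H^{1/2}_xL^2_\vt$ are at most $C\min(\|\mathsf m^{1/2}Z\|,\|\mathsf mZ\|)$. Apply the embedding $H^{1/2}\subset L^4\cap L^6$ to the functions with Fourier coefficients $w|\hat\Phi_n|$. It shows that the quadratic and cubic terms coming from $v^3/3$ are $\simeq0$. So are those coming from $N-v^3/3$, because they carry a factor $h^{1/2}$ and
\begin{equation}\label{eq:log}
\|D_\kappa Z\|_*\le C|\log h|^{1/2}\|\mathsf m^{1/2}Z\| .
\end{equation}
The terms retained are the left sides of \eqref{eq:L0}--\eqref{eq:Ln}, up to the change in $\Lambda_1$, which costs $O(h\cD)$. The same bounds hold for $D\cN$ by the Leibniz rule, as $D$ is bounded on the range of $\Pi$.
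\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
Let $I$ be an interval on which $\theta$ increases by $2\pi$. Its length is comparable to $h$, so
\[
\int_I|\Phi(x,\theta(x))|^2dx\le Ch\int\sup_{x\in I}|\Phi(x,\vt)|^2d\vt\le C\iint_I(|\Phi|^2+|D\Phi|^2)\,dx\,d\vt .
\]
Summing over $I$ gives the first claim. Choose a real Schwartz function $K$, with spectrum in $[-\frac23,\frac23]$, such that $K(0)=1$ and $K(2\pi n)=0$ for $n\ne0$. Set
\[
\cJ_0g(x,\vt)=\sum_{y\in\R:\ \theta(y)\in\vt+2\pi\Z}K\Big(\frac{x-y}h\Big)g(y).
\]
Then $\cJ_0=\Pi\cJ_0$ is bounded in $L^2$. If $\theta(y_n)=\theta(x)+2\pi n$, then $(y_n-x)/h=2\pi n(1+O(h))$ and $dy_n/dx=1+O(h)$. Thus $g\mapsto(\cJ_0g)|_\theta$ is the identity up to $O(h)$ in operator norm. We compose $\cJ_0$ with the inverse of this map.
\end{proof}

\subsection{The phase, and local patches}
Define
\[
\theta(x,t)=\int_0^x\big(h^{-1}-1+\kappa(y,T)\big)dy-\int_t^T\omega\,dt'+\sum_{j:\ t<t_j+1}\Xi(x-x_j).
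\]
Then $e^{i\theta}$ is $L$-periodic. By \eqref{eq:curl}, identity \eqref{eq:chain} holds outside the intervals $[t_j,t_j+1]$. Lemma~\ref{lem:lift} applies at every time, and we put
\[
\cF^\flat=(1-\Pi)\cN-\cJ\big(((1-\Pi)\cN)|_\theta\big).
\]
Since $w(t,\xi)$ is maximal for $|\xi|\ge1$,
\begin{equation}\label{eq:flat}
\cF^\flat|_\theta=0,\qquad w(t,1)\big(\|\cF^\flat\|_{L^2}+\|D\cF^\flat\|_{L^2}\big)\le C\eta\,\cD .
\end{equation}
So it is enough to achieve $\cF(U)=\cF^\flat$. Near the $t_j$ and near $t=0$, the function $U|_\theta$ has to be modified.

\begin{defn}\label{def:patch}
Let $I=(t^-,t^+)\subset J$ and $I'=(t^-+1,t^+-1)$. A patch on $I$ with parameters $(\varphi(t),\rho,K)$ consists of a function $u^a$ and of linear maps $\cT(t)$, depending on $G\in\mathcal G$, with the following properties.

(a) On $I\setminus I'$ one has $u^a=U|_\theta$ and $\cT\Phi=\Phi|_\theta$. This is not required at the left end if $t^-=\inf J$.

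(b) The function $E=\cE(u^a)-\cT(\cF(U)-\cF^\flat)$ satisfies $\|e^\varphi E\|_{L^2(\T_L\times I')}\le\rho/2$.

(c) To each $g$ supported in $I'$ with $\|e^\varphi g\|_{L^2}\le\rho$ there corresponds $r\in H^1_tL^2_x\cap L^2_tH^4_x$, vanishing near $t^\pm$, such that $Q=\cE(u^a+r)-\cE(u^a)-g$ satisfies
\[
\|e^\varphi Q\|_{L^2(\T_L\times I')}\le\rho/2,\qquad\|e^\varphi Q\|_{L^2(\T_L\times I)}\le K\rho .
\]
\end{defn}

In both of our patches, $r$ is obtained by duality. Suppose that $q\in L^\infty_tH^1_x$ and that
\begin{equation}\label{eq:adj}
\|y\|_{L^2}\le K_0\|y_t+(\varphi'+\Lambda)y+D(qDy)\|_{L^2}\qquad\text{for all }y\in C_c^\infty(\T_L\times I).
\end{equation}
Then $\tilde r_t-\Lambda\tilde r-D(qD\tilde r)=g$ has a unique solution that minimizes $\|e^\varphi\tilde r\|_{L^2}$, and this norm is at most $K_0\rho$. We take $r=\zeta_I\tilde r$, where $\zeta_I(t)=\zeta(2(t-t^-)-1)\zeta(2(t^+-t)-1)$. With $v=Du^a$,
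\begin{equation}\label{eq:Q}
Q=\zeta_I'\tilde r-D\big(N(v+Dr)-N(v)-qDr\big).
\end{equation}

\section{The phase slip}\label{sec:slip}

For $u=2\im(Ae^{i(h^{-1}-1)x})$, the first harmonic of \eqref{eq:u} reduces, as $h\to0$, to
\begin{equation}\label{eq:GL}
A_t=iA_x+(1-|A|^2)A .
\end{equation}
In this section $\nabla$ and $\Delta$ act on $(x,t)\in\R^2$.

\begin{prop}\label{prop:A}
Equation \eqref{eq:GL} has a smooth solution on $\R^2$, with bounded derivatives, which vanishes only at the origin and satisfies:

(i) $|A|\to1$ and $\nabla A\to0$ at infinity;

(ii) $|\partial^\alpha(A-1)|\le C_\alpha e^{-3t/2-|x|/2}$ for every multi-index $\alpha$;

(iii) for $t<0$, $A=e^{-\psi+i\chi}$ with $\chi(-\infty,t)=0$ and $\chi(+\infty,t)=2\pi$. As $t\to-\infty$, the functions $\psi$, $\nabla\psi$ and $\nabla\chi$ tend to $0$ in every $H^n(\R_x)$.
\end{prop}

\begin{lem}\label{lem:liouville}
If $f\in H^1(\R^2)$ and $f_t+if_x+2(1-|A|^2)f-A^2\bar f=0$, then $f=0$.
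\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:A}]
Let $\Gamma$ be the odd function equal to $1-e^{-2\psi}$ for $\psi\ge0$. We first solve
\begin{equation}\label{eq:psi}
\Delta\psi+\partial_t\Gamma(\psi)=-2\pi\delta_{(0,0)} .
\end{equation}
Let $\psi_0=e^{-t}\mathsf K_0(\sqrt{x^2+t^2})$, where $\mathsf K_0$ is the modified Bessel function. It solves \eqref{eq:psi} with $\Gamma(\psi)$ replaced by $2\psi$. It tends to $0$ at infinity and belongs to $L^4$, and $\|\psi_0(\cdot,t)\|_{L^2}\to0$ as $t\to-\infty$. In particular $f_0=2\psi_0-\Gamma(\psi_0)\in L^2$.

The Fourier multiplier $\mathcal S=\partial_t^{-1}\Delta$ is skew-adjoint, and $0<\Gamma'\le2$. For $\sigma>0$ the equation
\[
(\sigma+\mathcal S)\psi_1+g=f_0,\qquad g=\Gamma(\psi_0+\psi_1)-\Gamma(\psi_0),
\]
has a solution in $L^2$, since $\psi_1\mapsto(1+\sigma+\mathcal S)^{-1}(f_0+\psi_1-g)$ is a contraction. Let $X=\int g\psi_1$. Then $X\le C\|\psi_1\|_{L^2}$ and $\|g\|_{L^2}^2\le2X$. The symbol of $\mathcal S$ dominates that of $\nabla$, so $\|\nabla\psi_1\|_{L^2}\le C(1+X^{1/2})$.

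On the four half-planes $\{\pm x>1\}$, $\{\pm t>1\}$ the function $\psi_0$ is bounded, so $g\psi_1\ge c\min(|\psi_1|,\psi_1^2)$. There we apply Nash's inequality $\|v\|_{L^2}^2\le C\|v\|_{L^1}\|\nabla v\|_{L^2}$ to $v=(|\psi_1|-1)_+$. On the remaining square we use Poincar\'e's inequality. This yields $\|\psi_1\|_{L^2}^2\le C(1+X^{3/2})$, hence $X\le C$. Letting $\sigma\to0$, we obtain a solution $\psi=\psi_0+\psi_1$ of \eqref{eq:psi} with $\psi_1\in H^1$.

Since $\Delta\psi_1=\partial_t(2\psi_0-\Gamma(\psi))$, the function $\psi_1$ is bounded in $W^{1,4}$ on unit discs. Hence $\psi\to0$ at infinity and $\psi\to+\infty$ at the origin. Elsewhere $\Delta\psi+\Gamma'(\psi)\psi_t=0$, so $\psi>0$ by the maximum principle. By \eqref{eq:psi}, the relations
\[
\chi_x=\psi_t+\Gamma(\psi),\qquad\chi_t=-\psi_x
\]
define $\chi$ modulo $2\pi$ away from the origin, and $A=e^{-\psi+i\chi}$ solves \eqref{eq:GL} there. As $|A|\le1$, the singularity is removable. Elliptic regularity bounds all derivatives of $A$.

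Outside a large disc we have $\Gamma'(\psi)>5/3$, so $e^{-3t/2\pm x/2}$ are supersolutions of $\Delta+\Gamma'(\psi)\partial_t$. Thus $\psi\le Ce^{-3t/2-|x|/2}$ there. Interior estimates bound the derivatives of $\psi$ and $\chi$ by local $L^2$ norms of $\psi$. We normalize $\chi$ so that $A\to1$ as $t\to+\infty$. Properties (i)--(iii) follow. The winding in (iii) comes from \eqref{eq:psi}, by which $\int\chi_x\,dx$ decreases by $2\pi$ at $t=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:liouville}]
By elliptic regularity, $f$ and its derivatives tend to $0$ at infinity. By \eqref{eq:GL}, the function $g=e^t\bar Af$ satisfies $g_t+ig_x=2|A|^2\re g$. Let $\Psi=\int_{-\infty}^t\re g\,dt'$. Then $\Psi_x=-\im g$,
\[
\Delta\Psi-2|A|^2\Psi_t=0,
\]
and $e^{-t}\Psi\to0$ at infinity. Choose a smooth function $\sigma(t)\in[0,1]$ with $\sigma\le2|A|^2$ on $\R^2$ and $\sigma=1$ for large $|t|$. Then $\Psi_0(t)=\int_{-\infty}^t\exp(\int_0^{t'}\sigma)\,dt'$ is a supersolution comparable to $e^t$. By the strong maximum principle, $\pm\Psi/\Psi_0$ cannot have a positive maximum. So $\Psi=0$, and $f=0$.
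\end{proof}

\section{Removing one wrinkle}\label{sec:patch}

\begin{prop}\label{prop:patch}
One can choose $\Xi$ satisfying \eqref{eq:gamma} so that, for every $j\ge1$, there is a patch on $I_j=(t_j-2,t_j+\ell)$ with parameters $(t-t_j,\eta^{3/2},C)$.
\end{prop}

We translate so that $(x_j,t_j)=(0,0)$, and we place the zero of the slip at the later time $S$. Let
\[
A^\sharp=1+\zeta(L/4-|x|)\,\zeta(\ell-2-t)\,(A(x,t-S)-1),\qquad|x|\le L/2,
\]
extended periodically. For $t\le3$ it has a smooth argument $\chi^\sharp$. We define $\Xi$ by requiring that $\Xi'=P\chi^\sharp_x(\cdot,0)$ and that $\Xi-\chi^\sharp(\cdot,0)$ have mean zero. By Proposition~\ref{prop:A}, \eqref{eq:gamma} holds for large $S$. Moreover $A^\sharp-e^{i\Xi}\to0$ in every $H^n(\T_L\times(-2,3))$ as $S\to\infty$. Set
\[
\tA=e^{i\Xi}+\zeta(t-2)(A^\sharp-e^{i\Xi}).
\]
On $I_j$ we then have
\begin{equation}\label{eq:tA}
\big\|e^t\big(\tA_t-i\tA_x-(1-|\tA|^2)\tA\big)\big\|_{L^2}\le\eta^2,\qquad\|\partial^\alpha(\tA-1)(t)\|_{L^2\cap L^\infty}\le C_{S,\alpha}e^{-3t/2}.
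\end{equation}
The first bound also holds with the norm $L^2_tL^\infty_x$. Let $\theta^-$ be the continuous continuation of $\theta$ from $t<1$ to $I_j$, and let $\theta^+=\theta^--\Xi$. Thus $\theta=\theta^+$ for $t\ge1$.

\begin{lem}\label{lem:adj}
Estimate \eqref{eq:adj} holds on $I_j$ with $q=(2\re(\tA e^{i\theta^+}))^2$, $\varphi=t$ and $K_0=C$.
\end{lem}

\begin{proof}
Otherwise there is a sequence of admissible parameters, with $\eta,1/S,h,1/L\to0$, and there are real test functions with $\|y\|_{L^2}=1$ and
\[
y_t+(1+\Lambda)y+D(qDy)\to0\quad\text{in }L^2 .
\]
The functions $q$ and $Dq$ are bounded, and $k^2\le C+Ch|\lambda(k)|$. By Plancherel's theorem, $y_t$ and $\Lambda y$ are therefore bounded in $L^2$.

Let $y^0$ and $y^1$ be the parts of $y$ with $|h\xi|\le h^{3/8}$ and with $|h\xi-1|\le h^{3/4}$. On the spectrum of $y-y^0-2\re y^1$ we have $|\lambda(k)|\ge ch^{-1/4}(1+k^2)$. So this remainder tends to $0$, together with its images by $D$ and $D^2$. On the spectrum of $y^0$ we have $D=o(1)$ and $\lambda\ge0$. The equation then gives $y^0\to0$.

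Write $iy^1=fe^{i\theta^+}$. By Proposition~\ref{prop:lin}, $\theta^+_x=h^{-1}-1+O(\eta)$, and $\theta^+_t=\omega$ is $O(\eta)$ in $L^2_tL^\infty_x$ on unit time intervals. Hence $\omega f\to0$ in $L^2$, $f$ is bounded in $H^1$, and $\|f\|_{L^2}^2\to\frac12$. On the spectrum of $y^1$ we have $\Lambda=i\partial_x+h^{-1}+o(1)$ and $D=i+o(1)$. Moreover
\[
qDy=2\re\big[(2|\tA|^2f+\tA^2\bar f)e^{i\theta^+}+\tA^2fe^{3i\theta^+}\big]+o(1),
\]
and the amplitudes are bounded in $H^1$. Projecting the equation on the band of $y^1$, we find
\[
f_t+if_x+2(1-|\tA|^2)f-\tA^2\bar f\to0\quad\text{in }L^2 .
\]
An integration by parts gives
\[
\int|f_t+if_x-\tA^2\bar f|^2\ge\int|\nabla f|^2+\big(|\tA|^4-C|\nabla\tA|\big)|f|^2 .
\]
Outside a fixed disc centred at $(0,S)$, the quantity $|1-|\tA||+|\nabla\tA|$ is small. So the $L^2$ norm of $f$ on that disc stays bounded away from $0$. A weak limit of $f(x,t+S)$ then contradicts Lemma~\ref{lem:liouville}.
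\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:patch}]
\textbf{Step 1.} \emph{The ansatz.} Let $B=iU_1$, so that the first harmonic of $U$ is $2\im(Be^{i\vt})$. Set $u^\pm=U|_{\theta^\pm}$ and
\begin{gather*}
u^c=2\im\Big[(\tA-1)Be^{i\theta^+}-\frac h{36}(\tA^3-1)B^3e^{3i\theta^+}\Big],\\
\cT^-\Phi=\Phi|_{\theta^-},\qquad\cT^+\Phi=\Phi|_{\theta^+}+2\re\big[(\tA-1)\Phi_1e^{i\theta^+}\big].
\end{gather*}
With $\zeta_1=\zeta(t-1)$, we define
\[
u^a=(1-\zeta_1)u^-+\zeta_1(u^++u^c),\qquad\cT=(1-\zeta_1)\cT^-+\zeta_1\cT^+ .
\]
Property (a) is clear. By \eqref{eq:est1}, \eqref{eq:est2}, \eqref{eq:log} and Lemma~\ref{lem:lift}, we have uniformly in $t$
\begin{equation}\label{eq:lead}
\begin{gathered}
D^nu^\pm=2\im(i^nBe^{i\theta^\pm})+O(h^{1/4})\ \text{ in }L^2+L^\infty\quad(n=1,2),\\
|Du^\pm|+|B|\le|\log h|,\qquad|B-1-\beta|\le C(|\kappa|+h^{1/2}),\qquad\|\beta\|_{H^{1/2}}\le C\eta .
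\end{gathered}
\end{equation}
For $1\le n\le4$, the function $D^nB$ is $O(h^{1/2})$ in $L^2+L^\infty$ and $O(|\log h|)$ in $L^\infty$.

\textbf{Step 2.} \emph{The residual for $t\ge1$.} Write $\theta=\theta^+$. Let $\approx$ denote equality up to $C_Sh^{1/8}$ in the norm $\|e^t\cdot\|_{L^2}$. In the next three formulas, each neglected term has a factor $\tA-1$ or a derivative of $\tA$. It is estimated by \eqref{eq:tA}, \eqref{eq:lead} and the local $L^2$ bounds on $B_t$ and $\omega$.

The commutator $[\Lambda,\tA]$ acts on $Be^{i\theta}$ as $i\tA_x$ to leading order, and $\lambda(3)=-36/h$. Hence
\[
(\partial_t-\Lambda)u^c\approx2\im\big[(\tA-1)(\partial_t-\Lambda)(Be^{i\theta})+(\tA_t-i\tA_x)Be^{i\theta}-(\tA^3-1)B^3e^{3i\theta}\big].
\]
The first harmonic of $\cF(U)$ satisfies
\[
(\tA-1)\,i\cF(U)_1e^{i\theta}\approx(\tA-1)\big[(\partial_t-\Lambda)(Be^{i\theta})+|B|^2Be^{i\theta}\big].
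\]
Finally,
\[
-D\big(N(Du^++Du^c)-N(Du^+)\big)\approx2\im\big[(|\tA|^2\tA-1)|B|^2Be^{i\theta}+(\tA^3-1)B^3e^{3i\theta}\big].
\]
Combining these with \eqref{eq:chain}, we obtain
\[
\cE(u^++u^c)-\cT^+\cF(U)\approx2\im\Big[\Big(\tA_t-i\tA_x-(1-|\tA|^2)\tA+\tA(1-|\tA|^2)(1-|B|^2)\Big)Be^{i\theta}\Big].
\]
The first three terms in the bracket together contribute $O(\eta^2)$, by \eqref{eq:tA}.

For the last term, let $a_n=\sup_{n\le t\le n+1}\|1-|\tA|^2\|_{L^2\cap L^\infty}$. These numbers are bounded uniformly in $S$. Each of them tends to $0$ as $S\to\infty$, and $a_n\le C_Se^{-3n/2}$. On $(n,n+1)$ we have $\pp\le C(e^{-3n/2}+L^{-1/3})$. So on this interval Proposition~\ref{prop:lin} gives
\[
\|\kappa\|_{L^\infty}+\||\beta|+|\beta|^3\|_{L^2}\le C(e^{-9n/8}+\eta_1).
\]
The square of the weighted norm of the last term is thus at most $C\sum_na_n^2e^{-n/4}+C_Sh$. By dominated convergence this is less than $\eta^4$ for $S$ large and $h$ small.

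\textbf{Step 3.} \emph{End of the proof of (b).} We have $\theta^-_x=h^{-1}-1+\kappa+\zeta(t)\gamma$. Apply \eqref{eq:chain} with $\kappa+\zeta\gamma$ in the operator $D_\kappa$. Each extra term contains $\gamma$ or one of its derivatives. By \eqref{eq:gamma}, $\cE(u^-)-\cT^-\cF(U)=O(\eta^2)$ in $L^2$ for $t\le2$.

For $1\le t\le2$ we have $\tA e^{i\theta^+}=e^{i\theta^-}$, so the harmonics $0,\pm1$ cancel in $u^++u^c-u^-$. Consequently this difference and its images by $D$ and $D^2$ are at most $C_Sh^{1/2}$ in $L^2$. Its image by $D$ is also at most $C_Sh^{1/2}$ in $L^2_tL^\infty_x$. Therefore $\cE(u^a)\approx(1-\zeta_1)\cE(u^-)+\zeta_1\cE(u^++u^c)$.

Lastly, by \eqref{eq:flat}, the norm of $\cF^\flat$ on $(n,n+1)$ is at most $C\eta(\eta e^{-3n/2}+L^{-1/6})$. For $t\ge2$ the function $\cT\cF^\flat$ has the factor $\tA-1$, which is bounded by $\min(C,C_Se^{-3t/2})$. So $\|e^t\cT\cF^\flat\|_{L^2}\le C\eta^2$. Altogether $\|e^tE\|_{L^2}\le C\eta^2\le\rho/2$.

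\textbf{Step 4.} \emph{Proof of (c).} Take $r$ as in \eqref{eq:Q}, with $q$ from Lemma~\ref{lem:adj}. By Plancherel's theorem, $e^tr$, $e^tr_t$ and $e^t\Lambda r$ are $O(\rho)$ in $L^2$. Hence $\mathsf n(t)=\|(1+|\Lambda|)^{1/2}r(t)\|_{L^2}$ satisfies $\|e^t\mathsf n\|_{L^2\cap L^\infty}\le C\rho$.

The Hausdorff--Young inequality bounds $Dr$, and the part of $D^2r$ with $|h\xi|\le2$, by $C\mathsf n$ in $L^2\cap L^6$ and by $|\log h|\mathsf n$ in $L^\infty$. The rest of $D^2r$ is $O(h^{1/2}\mathsf n)$ in $L^2$. Let $v_0=2\re(\tA e^{i\theta^+})$, so that $q=v_0^2$. By \eqref{eq:lead}, $v-v_0$ and $D(v-v_0)$ are $O(\eta)$ in $L^6+L^\infty$, up to $C_Sh^{1/4}$ in $L^2+L^\infty$.

Now expand the last term of \eqref{eq:Q}. Each product contains a derivative of $r$, and also a second one, or $v-v_0$, or $D(v-v_0)$, or a factor $h^{1/2}$. If a factor carries a power of $h$, we bound the others in $L^\infty$ at a logarithmic cost. Otherwise we use H\"older's inequality. The result is at most $C\eta\,\mathsf n(t)$ in $L^2$. Since $\zeta_I'=0$ on $I_j'$, property (c) follows.
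\end{proof}

\section{The onset of wrinkles}\label{sec:onset}

\begin{prop}\label{prop:onset}
There is a patch on $I_0=(-\ell_0-2,\ell)$ with parameters $(\varphi,\exp(-L^{1/300}),L)$, where $\varphi(t)\ge t/8$ for $t\ge0$. At time $t=-\ell_0$,
\[
u^a+r=u_0+y_0+O(L^{-\infty})\quad\text{in }L^2(\T_L),
\]
for some function $y_0$. As functions of $s=x/L$, at that time, $M$ is bounded and $Dy_0$ tends to $0$ in every $C^n(\T)$ as $L\to\infty$.
\end{prop}

\begin{proof}
\textbf{Step 1.} \emph{The wave is almost steady on $I_0$.} Let $w_1(\xi)=\inf_{I_0}w(\cdot,\xi)^{1/2}$. For a space $X$ of functions of $(t,\vt)$, let $\cA X$ have the norm $\sum_\xi w_1(\xi)\|\hat\Phi(\xi)\|_X$. Product estimates in $X$ carry over to $\cA X$. On $I_0$ we have $d\ge\tau_0L^2/2$. Hence $\sum_{|\xi|\le1/h}w_1^{-2}$ is bounded independently of $L$, and so is $(L|\xi|)^n/w_1(\xi)$ for $|\xi|\le1$ and each $n$.

By \eqref{eq:est1}, $\|\cD\|_{L^2(I_0)}\le C\ell^{1/3}L^{-1/6}$. By the Cauchy--Schwarz inequality, the functions $\omega$, $V_t$, $Z$, $Z_t$ and $\partial_\vt^4Z$ are at most $L^{-3/5}$ in $\cA L^2$. Consequently
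\begin{equation}\label{eq:frozen}
\|V-V(0)\|_{\cA L^\infty}+\|\theta-\theta(0)\|_{\cA L^\infty}+\|Z\|_{\cA L^\infty_tH^2_\vt}\le L^{-1/2},\qquad\|V\|_{\cA L^\infty}\le C\eta_1,
\end{equation}
where the last bound uses \eqref{eq:est2}. This proves the assertion on $M$.

\textbf{Step 2.} \emph{A modulated heteroclinic orbit.} Let $\alpha(t)=(1+e^{-2t})^{-1/2}$, so that $\alpha'=\alpha-\alpha^3$. Let $\mathcal R\Phi=\langle\Phi\rangle+\alpha(\Phi-\langle\Phi\rangle)$, and let $P'$ be the projection on $|\xi|\le L^{-1/2}$. We look for
\[
\tilde U=\mathcal RU+y_0+Y_*+Y,\qquad Y_*=\tfrac h{18}\alpha'\sin3\vt,
\]
where $y_0=P'y_0$ is independent of $\vt$, $Y=P'Y$ and $\langle Y\rangle=0$. We require $P'\cH=0$, where
\begin{align*}
\cH:=\cF(\tilde U)-\mathcal R\cF(U)={}&\alpha'(U-\langle U\rangle)+\Big(\partial_t+\omega\partial_\vt+\frac{D_\kappa^2+D_\kappa^4}{2h}\Big)(y_0+Y_*+Y)\\
&-D_\kappa\big(N(D_\kappa\tilde U)-\mathcal RN(D_\kappa U)\big).
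\end{align*}
Let $Y^1=2\im(fe^{i\vt})$ be the first harmonic of $Y$. We use the norms
\[
\|g\|_{\mathbb Y}=\|e^{|t|/2}g\|_{L^2_{t,\vt}},\qquad\|Y\|_{\mathbb X}=\|Y_t\|_{\mathbb Y}+\|Y^1\|_{\mathbb Y}+h^{-1}\|\partial_\vt^4(Y-Y^1)\|_{\mathbb Y},
\]
and $\|y_0\|_{\mathbb X_0}=\|e^{t_+/2}y_0\|_{L^\infty}$. Note that $\|e^{|t|/2}Y\|_{L^\infty_tH^2_\vt}\le C\|Y\|_{\mathbb X}$. The operator
\[
\mathcal KY=Y_t+\frac{\partial_\vt^2+\partial_\vt^4}{2h}Y-Y^1-\partial_\vt(4\alpha^2\cos^2\vt\,\partial_\vt Y^1)
\]
has a right inverse $\mathbb Y\to\mathbb X$ of norm at most $C$ on functions of mean zero. Indeed, its first harmonic gives the equation $f'-f+\alpha^2(2f+\bar f)=g$, which is solved by
\[
\re f=\alpha'\int_0^t\frac{\re g}{\alpha'},\qquad\im f=-\alpha\int_t^\ell\frac{\im g}\alpha .
\]
The other harmonics are then solved forward in time.

Write $\cH-\langle\cH\rangle=\mathcal KY+\mathcal M(y_0,Y)$. For $t\ge0$, each term of $\mathcal M$ contains one of $1-\alpha$, $Y$, $Dy_0$. For $t\le0$, each term contains $\alpha$ or $Y$. If $U$ is replaced by $2\sin\vt$ and $N$ by $v^3/3$, the terms free of $y_0,Y_*,Y$ add up to $-2\alpha'\sin3\vt$. This is cancelled by $\frac1{2h}(\partial_\vt^2+\partial_\vt^4)Y_*$. Therefore \eqref{eq:frozen} gives $\|\mathcal M(0,0)\|_{\cA\mathbb Y}\le Ch^{1/2}$. On the ball of radius $h^{1/4}$ of $\cA\mathbb X_0\times\cA\mathbb X$, the Lipschitz constant of $\mathcal M$ is at most $Ch^{1/4}$.

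The equation $P'\langle\cH\rangle=0$ is solved by
\[
y_0=-\int_t^\ell P'\big(\Lambda y_0+D\langle N(D_\kappa\tilde U)-N(D_\kappa U)\rangle\big)\,dt' .
\]
Because of the factor $P'D$, the right side has norm and Lipschitz constant $O(\ell_0L^{-1/2})$. The contraction principle thus gives a unique pair $(y_0,Y)$ in the ball, and $\|y_0\|_{\cA\mathbb X_0}\to0$.

Now $\cH$ has only frequencies $|\xi|>L^{-1/2}$, on which $w_1\ge\exp(L^{1/240})$. Hence
\begin{equation}\label{eq:H}
\|e^{t_+/4}\cH\|_{L^2}+\|e^{t_+/4}D\cH\|_{L^2}\le\exp(-L^{1/250}).
\end{equation}
With $\zeta_2=\zeta(\ell-1-t)$, we set
\[
u^a=\big(U+\zeta_2(\tilde U-U)\big)\big|_\theta,\qquad\cT\Phi=\big(\Phi+\zeta_2(\mathcal R\Phi-\Phi)\big)\big|_\theta .
\]
Property (a) holds. For $t\le\ell-2$ we have $E=\cH|_\theta+(\alpha-1)(\cF^\flat-\langle\cF^\flat\rangle)|_\theta$. For $t\ge\ell-2$, the $L^2$ norm of $E$ is at most $Le^{-\ell/2}$. By \eqref{eq:flat} and \eqref{eq:H}, property (b) holds for any weight with $\varphi\le t_+/4+C_h$.

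\textbf{Step 3.} \emph{A Carleman estimate.} Let $q=N'(Du^a)$. Let $q_-(x)$ and $q_+(x)$ be the values of $N'(M)$ and $N'(M+kW_\vt)|_\theta$ at $t=0$, and put $q_1=q_-+\zeta(t)(q_+-q_-)$. By \eqref{eq:frozen}, Step 2 and the local inequality in the proof of Lemma~\ref{lem:lift},
\[
\sup_x\|(q-q_1)(t)\|_{H^1(x,x+1)}+\|\partial_tq_1(t)\|_{L^\infty}\le C_h\,\epsilon(t),\qquad\epsilon(t)=e^{-|t|/2}+L^{-1/4}.
\]
The operator $\mathcal P=\varphi'+\Lambda+Dq_1D$ is symmetric. For a test function $y$,
\[
\iint|y_t+\mathcal Py|^2=\iint y_t^2+|\mathcal Py|^2-\varphi''y^2+\partial_tq_1|Dy|^2 .
\]
If $\varphi'\ge0$, G\aa rding's inequality gives at each time
\[
\|y\|_{H^2}^2\le C_h\big((1+\varphi')\|y\|_{L^2}^2+\|\mathcal Py\|_{L^2}\|y\|_{L^2}\big).
\]
Also $\|D((q-q_1)Dy)\|_{L^2}\le C_h\epsilon\|y\|_{H^2}$. Therefore, for some $K_1=C_h$,
\[
2\iint|y_t+(\varphi'+\Lambda)y+D(qDy)|^2\ge\iint\big(-\varphi''-K_1\epsilon(1+\varphi')\big)y^2 .
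\]
Choose $\varphi$ with $\varphi(0)=0$ and
\[
1+\varphi'=\tfrac98\exp\Big((K_1+1)\int_t^\ell\epsilon\Big).
\]
Since $\ell L^{-1/4}\to0$, we have $\frac18\le\varphi'\le C_h$ and $\varphi\le t_+/4+C_h$. The right side of the last inequality is at least $L^{-1/4}\iint y^2$. This is \eqref{eq:adj} with $K_0=2L^{1/8}$.

\textbf{Step 4.} \emph{Conclusion.} Take $r$ as in \eqref{eq:Q}. By parabolic regularity, $e^\varphi r$ is at most $C_hL^{1/8}\rho$ in $H^1_tL^2_x\cap L^2_tH^4_x$. Hence
\[
\sup_t\|r\|_{H^2}\le e^{C_h\ell_0}L\rho=O(L^{-\infty}).
\]
The last term of \eqref{eq:Q} is quadratic in $r$, and (c) follows. At $t=-\ell_0$, the functions $\alpha$, $Y_*$ and $Y$ are $O(L^{-\infty})$. So is $Z_0$, by \eqref{eq:est1}, since its frequencies exceed $1$.
\end{proof}

\section{Gluing and convergence (proof of Theorem~\ref{thm:3})}\label{sec:glue}

\begin{prop}\label{prop:glue}
For some $G\in\mathcal G$ and some admissible right sides $g_j$, $j\ge0$, let $u=u^a+r$ on each $I_j$ and $u=U|_\theta$ elsewhere. Then $u$ solves \eqref{eq:u} for $-\ell_0-1<t<T$. Moreover $\cF(U)=\cF^\flat$ outside the intervals $I_j$.
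\end{prop}

\begin{proof}
Let $E_j,Q_j,\rho_j,\varphi_j$ be attached to the patch on $I_j$. Let $Q^{\rm e}$ equal $Q_j$ on $I_j\setminus I_j'$, except at the left end of $I_0$, and $0$ elsewhere. Consider the map
\[
(G,(g_j))\longmapsto\Big(\cF^\flat-\cN-\cJ Q^{\rm e},\ \big(-\mathbf 1_{I_j'}(E_j+Q_j)\big)\Big)
\]
on the product of $\mathcal G$ and the balls $\|e^{\varphi_j}g_j\|_{L^2}\le\rho_j$. The balls are preserved, by (b) and (c). The first component is in the range of $\Pi$, and $[\cF^\flat-\cN]\le C\eta\me$ by Lemma~\ref{lem:N} and \eqref{eq:flat}.

At the left end of $I_j$, $j\ge1$, we have $w\le C$. By \eqref{eq:sum}, these ends contribute at most $C\eta^{1/2}\me$ to $[\cJ Q^{\rm e}]$. Since $w\le\exp(L^{1/100})$ everywhere, the right ends contribute at most $CL^2\exp(L^{1/100}-\ell/8)\le L^{-1}$. So $\mathcal G$ is preserved as well.

We check weak sequential continuity, for fixed $L$. Only finitely many frequencies $\xi$ occur in $Z$, $V$ and $\omega$. If $G$ converges weakly, then $V$ and $\theta^\pm$ converge uniformly with all their $x$-derivatives. The function $Z$ converges weakly in $H^1_tL^2\cap L^2_tH^4$, hence strongly in $C_tC^1\cap L^2_tH^3$. All our expressions are affine in $\omega$, in time derivatives and in fourth order derivatives, with coefficients that converge strongly. So they pass to the weak limit. Restriction and $\cJ$ preserve weak convergence: they are built from changes of variables that converge in $C^1$, and from a uniformly convergent Neumann series. The pair $(y_0,Y)$ converges weakly, because it is the unique solution of its fixed point equation in a closed ball. Finally, $q$ converges in $L^\infty\cap L^2_tH^1_x$. The operators in \eqref{eq:adj} then converge in norm on $H^1_tL^2_x\cap L^2_tH^4_x$, and so do the minimal solution operators.

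The Schauder--Tychonoff theorem gives a fixed point. There, $\cF(U)-\cF^\flat=-\cJ Q^{\rm e}$. On $I_j'$ we get $\cE(u)=E_j+g_j+Q_j=0$. At the other times, \eqref{eq:chain} and (a) give $\cE(u)=\cF(U)|_\theta+Q^{\rm e}=0$.
\end{proof}

By construction, $Du$ and $u-u_0$ are bounded independently of $L$. Interior parabolic estimates then show that $u$ is smooth, and that all derivatives of $Du$ are bounded independently of $L$ for $t\ge-\ell_0$.

\begin{proof}[Proof of Theorem~\ref{thm:3}]
\textbf{Step 1.} \emph{Choice of the data.} Let $V^*$ equal the given subsolution for $\tau\ge\tau_0$. For $\tau\le\tau_0$, let it solve \eqref{eq:mod} backward in time with $\nu^*=0$. By \eqref{eq:parab} and the local theory of quasilinear parabolic systems, this is possible for small $\tau_0$. It changes the subsolution by $O(\tau_0)$ in every $C^n(\T)$. By a diagonal argument it suffices to prove the theorem for $V^*=(M^*,\kappa^*)$, with $\tau_0$ fixed.

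In case (i), take $T=L^2$ and $V^1=V^*(\cdot,1)$. In case (ii), take $T=L^2T_n/T_*-\ell_0$ and $V^1=((\phi_*'-p_*)/a,\kappa^*(\cdot,1))$. In that case we extend $V^*$ as a constant for $\tau\ge1$, with $\nu^*=0$.

Let $t_j/L^2$ be the first time at which $\int_0^\tau\!\int_\T\nu^*$ reaches $2\pi j/L$, and discard the $t_j>L^2-L$. Let $x_j/L$ be the quantile of level $j\sqrt2$ mod $1$ of the density proportional to $\nu^*(\cdot,t_j/L^2)$, or $0$ if this function vanishes. Since $0\le\nu^*\le C\eta_2$, the conditions of Section~\ref{sec:outer} hold. By equidistribution, $L^2\nu\to\nu^*$ weakly as measures in $(s,\tau)$.

\textbf{Step 2.} \emph{The limiting system.} Take the solution given by Proposition~\ref{prop:glue}, and work in the variables $(s,\tau)$ on bounded time intervals. By \eqref{eq:morrey}, $\int_t^{t+L^2}\cD^2\le CL$. Thus $V_s$, $L\omega$, $L\partial_tu_0$, $LV_t$, $LZ_t$, $L\mathsf mZ$ and $L\cF(U)$ are bounded in $L^2$. We also have
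\[
M_\tau=h(L\partial_tu_0)_s,\qquad\kappa_\tau=(L\omega)_s-L^2\nu .
\]
By the Aubin--Lions--Simon lemma, along a subsequence, $V$ converges strongly in $L^2$ and $M$ converges in $C_\tau H^{-1}$. We still call the limit $V$. Let $\dot u$, $\Omega$, $\mathcal Z$ be the weak limits of $L\partial_tu_0$, $L\omega$, $LZ$.

At times at distance at least $L^{1/2}$ from $0$, $T$ and the $t_j$, we have $\cF(U)=\cF^\flat$ and $w(t,1)\to\infty$. The other times have macroscopic measure $o(1)$. By \eqref{eq:flat}, $L\cF(U)\rightharpoonup0$.

Now expand $L\cF(U)$. The terms that are at least quadratic in the quantities measured by $\cD$ are $O(1/L)$ in $L^1$. The functions $LV_t$, $LZ_t$, and the $x$-derivatives of $LV_x$ and $LZ$ are bounded in $L^2$ and tend to $0$ in distributions. Their coefficients converge strongly, so these terms also disappear. What remains is
\[
\dot u+\Omega W_\vt+\mathcal B_1M_s+\mathcal B_2\kappa_s+\frac{k^2\partial_\vt^2+k^4\partial_\vt^4}{2h}\mathcal Z-k^2\partial_\vt\big(N'(M+kW_\vt)\mathcal Z_\vt\big)=0 .
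\]
The operator acting on $\mathcal Z$ is symmetric, and it annihilates $W_\vt$ by \eqref{eq:W}. Testing with $W_\vt$ gives $\Omega=\Omega_1M_s+\Omega_2\kappa_s$. On the other hand,
\[
\langle\cF(U)\rangle=(\partial_t-\Lambda)(u_0+Z_0)-D\langle N(D_\kappa U)\rangle,
\]
which gives $\dot u=\mu(V)_s$. Hence $V$ solves \eqref{eq:mod}, with $|V|\le C\eta$ and $V_s\in L^2$.

\textbf{Step 3.} \emph{Uniqueness.} The difference $V-V^*$ has mean zero at all times. Let
\[
X(\tau)=\int_\T h^{-1}(M-M^*)^2+(\kappa-\kappa^*)^2 .
\]
By \eqref{eq:parab}, the bound $|V^*_s|\le C\eta_2$ and Poincar\'e's inequality,
\[
\tfrac12X'\ge\tfrac14\|(V-V^*)_s\|_{L^2}^2-C\eta_2\|V-V^*\|_{L^2}\|(V-V^*)_s\|_{L^2}\ge chX .
\]
In case (i), $X(1)=0$ by the terminal conditions of Proposition~\ref{prop:lin}. In case (ii), $X$ is bounded on $[0,\infty)$. In both cases $X=0$, and the whole sequence converges to $V^*$.

\textbf{Step 4.} \emph{Conclusion.} Take $t=-\ell_0$ as the initial time and return to $z$. Add a constant so that $\int_0^1z=\int_0^1\bar z$, and call $\phi_n$ the initial value. We interpolate between Proposition~\ref{prop:onset} and the bounds on the derivatives of $Du$. This gives
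\[
\phi_n'(s)=p_*+a(M+Dy_0)(Ls,-\ell_0)+O(L^{-\infty})
\]
together with all derivatives. So $\phi_n'$ is bounded in $C^\infty(\T)$. It converges in $H^{-1}$ to $p_*+aM^*(\cdot,0)$, hence it converges in $C^\infty(\T)$.

Since $u-u_0$ is bounded, $z$ differs by $O(1/L)$ from a primitive of $p_*+aM$, and $\int_0^1z$ is conserved. In case (i), $M$ is bounded and converges to $M^*$ in $C_\tau H^{-1}$, which gives uniform convergence of $z$. In case (ii) we use $M(T)=M_T$.
\end{proof}

\section{Generic non-convergence (proofs of Theorems~\ref{thm:1} and \ref{thm:2})}\label{sec:baire}

By \eqref{eq:coef}, $\mu_{M\kappa}(0,0)=-2h+O(h^{3/2})<0$. This is what allows the wave number to steer the slope.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let $\bar M=(m-p_*)/a$. If $m_0$ is small, then $|\bar M|<\eta_2/4$ and $\mu_\kappa(\bar M,0)\ne0$. Fix $\sigma\in(0,\eta_2/8)$ such that $\mu_\kappa(\bar M,\kappa)\ne0$ for $0\le\kappa\le\sigma$. Let $M(s,\tau)$ be smooth, of mean $\bar M$ at each time, and close to $\bar M$ in $C^3$. We define $\kappa$ by the implicit function theorem from
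\[
\mu(M,\kappa)=\mu\big(\bar M,\sigma(1-\tau)\big)+h^{-1}\partial_s^{-2}M_\tau,
\]
where $\partial_s^{-2}$ acts on functions of mean zero. The first equation of \eqref{eq:mod} holds. The function $\kappa$ is close to $\sigma(1-\tau)$ in $C^2$, so the second equation holds with $\nu^*$ close to $\sigma>0$. Hence $(M,\kappa)$ is a subsolution to which Theorem~\ref{thm:3} applies.

Let $\eta_0$ be small, and let $\phi\in\mathcal U$ and $y$ be as in (i). We apply this construction to
\[
M=\big(\phi'(s)+y_s(s,T_*\tau)-p_*\big)/a .
\]
By Theorem~\ref{thm:3}(i), for each $N\ge1$ the open set
\[
\bigcup_{n\ge N}\big\{\phi\in\mathcal U:\ \|z_{\delta_n}[\phi]-\phi-y\|_{L^\infty(\R\times[0,T_*])}<1/N\big\}
\]
is dense in $\mathcal U$.

Next take $M=\bar M+(1-\zeta(2\tau))(\phi'-m)/a$, for which $V(\cdot,1)=(\bar M,0)$. By Theorem~\ref{thm:3}(ii), for each $\phi_*\in\mathcal U$ with $\int_0^1\phi_*=0$, the open set
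\[
\bigcup_{n\ge N}\Big\{\phi\in\mathcal U:\ \Big\|z_{\delta_n}[\phi](\cdot,T_n)-\phi_*-\int_0^1\phi\Big\|_{L^\infty}<1/N\Big\}
\]
is dense as well. We intersect these sets over $N$, and over countable families of $y$ and of $\phi_*$ that are dense for the uniform norm. Since $\mathcal U$ is a Baire space, the intersection is a dense $G_\delta$ set. Its elements satisfy (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Here $p_*=0$ and $\mu=Mg(M,\kappa)$, with $g$ analytic, $g<0$ and $g_\kappa<0$ near $0$. Fix a small $\sigma>0$. For $i=1,2$ put
\[
g_i(\tau)=g(0,\sigma(i-\tau)),\qquad f_i(\tau)=\exp\Big(-4\pi^2h\int_0^\tau g_i\Big).
\]
There is $\sigma'>0$ such that $f_2-1\ge(1+\sigma')^3(f_1-1)>0$ on $(0,1]$.

Let $\sigma_1\ll\sigma$. Let $\mathcal U$ be the set of $\phi\in X_0$ such that $M_0=\phi'/(a\sigma_1)$ lies in a small $C^4$ neighbourhood of $\sin2\pi s$. Such an $M_0$ has exactly two zeros $s_1,s_2$ in $\T$. They are simple and close to $0$ and $\frac12$. Choose a diffeomorphism $\chi$ of $\T$, close to the identity in $C^6$, which sends them to $0$ and $\frac12$ and is a translation near each of them. Then $\psi=\sin2\pi\chi$ and $\psi''$ vanish at $s_1$ and $s_2$. Set
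\[
M=\sigma_1\Big(M_0-\frac{f_i-1}{4\pi^2}\psi''\Big),\qquad\tilde\mu=\sigma_1f_ig_i\psi .
\]
We have $M_\tau=h\tilde\mu_{ss}$. The function $M/\sigma_1$ is close to $f_i\sin2\pi s$ and has the same simple zeros as $\psi$. So $\tilde\mu/M$ is smooth and close to $g_i$ in $C^2$. Define $\kappa$ by $g(M,\kappa)=\tilde\mu/M$. It is close to $\sigma(i-\tau)$ in $C^2$, and $(M,\kappa)$ is a subsolution to which Theorem~\ref{thm:3} applies.

Consider the quantity
\[
R_n(\phi,\tau)=\frac2{a\sigma_1}\int_\T\big(z_{\delta_n}[\phi]'(s,T_*\tau)-\phi'(s)\big)\sin2\pi s\,ds .
\]
Along the data given by Theorem~\ref{thm:3}(i), it converges uniformly to $(f_i-1)\cdot2\int_\T\psi\sin2\pi s\,ds$. If $\mathcal U$ is small enough, the last factor lies strictly between $(1+\sigma')^{-1}$ and $1+\sigma'$. Hence, for each $N$, the two open sets
\begin{gather*}
\bigcup_{n\ge N}\big\{\phi:\ R_n(\phi,\cdot)<(1+\sigma')(f_1-1)\ \text{on }[1/N,1]\big\},\\
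\bigcup_{n\ge N}\big\{\phi:\ R_n(\phi,\cdot)>(1+\sigma')^2(f_1-1)\ \text{on }[1/N,1]\big\}
\end{gather*}
are dense in $\mathcal U$. If $\phi$ belongs to all of them, then $\liminf_nR_n(\phi,\tau)<\limsup_nR_n(\phi,\tau)$ for every $\tau\in(0,1]$.
\end{proof}

\end{document}
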